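\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{{\mathbb S^2}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bB}{\mathbf B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\uo}{{\underline\omega}}

\begin{document}

\title[A short proof of exponential mixing on the sphere]{A short proof of exponential mixing\\ on the unit sphere with Rossby--Haurwitz flows}
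\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Del Zotto and Nualart that two alternating Rossby--Haurwitz flows with random amplitudes mix the sphere exponentially fast, uniformly for small diffusivity. An integration by parts and a spanning property of four vector fields give an $L^2$ spectral gap for the two-point process. The gap is stable under $C^1$ perturbations of the flow maps, so it survives the Brownian noise. No Harris theorem, drift function, Lyapunov exponent or pseudodifferential operator is used, and the amplitudes need not be large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A passive scalar $\rho$ on the unit sphere $\Sph\subset\R^3$, carried by a divergence-free field $u$ and diffusing at rate $\kappa\ge0$, solves
\begin{equation}\label{eq:AD}
\partial_t\rho+u\cdot\nabla\rho=\kappa\Delta\rho,\qquad \rho(0)=\rho_0 .
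\end{equation}
We write $\|\rho\|_{H^s}=\|(1-\Delta)^{s/2}\rho\|_{L^2}$, and we measure the mixing of a mean-free solution by the decay of these norms for negative $s$. Del Zotto and Nualart \cite{DN} introduced a spherical version of Pierrehumbert's alternating shears for which the decay is exponential, at a rate independent of small $\kappa$. The purpose of this paper is to derive their result from a few elementary $L^2$ estimates.

\subsection{Lagrangian dynamics and the vector field}
For a unit vector $e$, set
\[
R_e(x):=e\times x,\qquad u^e(x):=(e\cdot x)\,R_e(x),\qquad x\in\Sph .
\]
The time-$t$ map $f^e_t$ of the Rossby--Haurwitz field $u^e$ turns each point $x$ about $e$ through the angle $t\,(e\cdot x)$. It preserves the area measure $\mathrm dx$.

Fix non-parallel unit vectors $a,b$ and a number $N>0$. Let $\uo=(\omega_j)_{j\ge1}$ be independent and uniformly distributed on $[-N,N]$. For $t\in[j-1,j)$, put
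\[
u(t,\cdot):=\omega_ju^b\quad\text{if $j$ is odd},\qquad u(t,\cdot):=\omega_ju^a\quad\text{if $j$ is even}.
\]
Let $\bB$ be a Brownian motion in $\R^3$ independent of $\uo$, and let $\Pi_x=I-x\otimes x$. The Lagrangian flow is defined by
\begin{equation}\label{eq:SDE}
\mathrm d\phi^\kappa_t=u(t,\phi^\kappa_t)\dd t+\sqrt{2\kappa}\,\Pi_{\phi^\kappa_t}\circ\mathrm d\bB_t,\qquad \phi_0^\kappa=\id,
\end{equation}
or equivalently by the It\^o equation with drift $u(t,x)-2\kappa x$. We write $\EE$ for the expectation over $(\uo,\bB)$ and $\EE_\bB$ for the expectation over $\bB$ alone. Note that $\phi_t^\kappa$ does not preserve area when $\kappa>0$.

\subsection{Main results}
We prove the decay of correlations of \cite[Theorem 1.1]{DN} in the following form.

\begin{theorem}\label{thm:main}
Let $a,b\in\Sph$ be non-parallel and let $N,q,s>0$. There are deterministic constants $\kappa_0,\lambda,\overline C>0$ such that the following hold for every $\kappa\in[0,\kappa_0)$.
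\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a random variable $D_\kappa=D_\kappa(\uo,\bB)\ge1$ with $\EE D_\kappa^q\le\overline C$ such that, almost surely, for all $t\ge0$ and all mean-free $\varphi,\psi\in H^s(\Sph)$,
\begin{equation}\label{eq:pathwise}
\left|\int_\Sph\varphi(x)\,\psi(\phi_t^\kappa(x))\dd x\right|\le D_\kappa\,\mathrm e^{-\lambda t}\|\varphi\|_{H^s}\|\psi\|_{H^s}.
\end{equation}
\item There is a random variable $C_{\uo,\kappa}\ge1$, a function of the amplitudes only, with $\EE C_{\uo,\kappa}^q\le\overline C$ such that, almost surely, for all such $t,\varphi,\psi$,
\begin{equation}\label{eq:averaged}
\EE_\bB\left|\int_\Sph\varphi(x)\,\psi(\phi_t^\kappa(x))\dd x\right|\le C_{\uo,\kappa}\,\mathrm e^{-\lambda t}\|\varphi\|_{H^s}\|\psi\|_{H^s}.
\end{equation}
\end{enumerate}
\end{theorem}

Part (b) has the usual consequences for the scalar.

\begin{corollary}\label{cor:scalar}
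Let $\rho$ solve \eqref{eq:AD} with $\rho_0$ mean-free and $\kappa\in[0,\kappa_0)$. Almost surely, for all $t\ge0$,
\[
\|\rho(t)\|_{H^{-s}}\le C_{\uo,\kappa}\,\mathrm e^{-\lambda t}\|\rho_0\|_{H^s}.
\]
If $\kappa_0,\lambda$ are the constants for $s=\frac12$ and $\kappa>0$, then also
\[
\|\rho(t)\|_{L^2}\le C'_{\uo,\kappa}\,\kappa^{-1/2}\,\mathrm e^{-\lambda t}\|\rho_0\|_{L^2},
\]
where the $q$-th moment of $C'_{\uo,\kappa}$ is bounded independently of $\kappa$.
\end{corollary}

\begin{remark}\label{rem:main}
Theorem \ref{thm:main} differs from the statement in \cite{DN} in two ways.
\begin{enumerate}[label=(\roman*)]
\item There, \eqref{eq:pathwise} is stated with a prefactor described as independent of $\bB$. For $\kappa=0$ the flow does not involve $\bB$, and this is exactly (b). For $\kappa>0$ the wording cannot be taken literally: Proposition \ref{prop:noB} shows that no finite prefactor in \eqref{eq:pathwise} is independent of $\bB$. One must either let the prefactor depend on $\bB$ or average over $\bB$. These two readings are (a) and (b), and we prove both.
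\item There, $N$ is assumed sufficiently large, while here any $N>0$ is allowed. In fact we only use that the amplitudes are i.i.d.\ and bounded, and that the support of their law contains $0$ and some $\tau\in(0,\pi)$. For example, they may be fair coin tosses with values in $\{0,1\}$.
\end{enumerate}
\end{remark}

\subsection{Context and contributions}
The proof in \cite{DN} follows the scheme developed on the torus by Blumenthal, Coti Zelati and Gvalani \cite{BCZG}, Cooperman \cite{Coo}, and Cooperman, Iyer and Son \cite{CIS}. It applies Harris' theorem to the one-point, projective and two-point chains and shows that the top Lyapunov exponent is positive. This requires controllability arguments, Lie bracket computations, and drift functions near the fixed points, the diagonal and the symmetry sets, first without noise and then with it.

The work closest to ours in method is that of DeWitt and Dolgopyat \cite{DD}. They use pseudodifferential calculus to obtain essential spectral gaps for conservative random maps that are coexpanding on average, and for their multi-point motions. An ergodicity hypothesis then gives a true gap, which is stable by Keller--Liverani theory. See \cite{BFPS} for related symbol estimates and \cite{ACF} for their application to enhanced dissipation. The passage from an $L^2$ gap for finitely many maps to a gap for any law containing them in its support appears in \cite{DDZ}. For strong shears with random phases on the torus and $\kappa=0$, Blumenthal and Cooperman \cite{BC} give a self-contained proof of mixing that avoids Lyapunov exponents.

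We also borrow two older ideas. That two transverse shears leave no mean-free function almost invariant is the principle behind the expanders of Margulis \cite{Mar} and Gabber--Galil \cite{GG}, where the shears are linear. The deduction of almost-sure mixing from a second-moment bound for the two-point process is standard, see \cite{DKK,BBPS,BCZG}.

Our contribution is a direct proof of the spectral gap. To each axis $e$ we attach a seminorm on $L^2$, namely the $\dot H^{-1}$ norm of the derivative along $R_e$, and we make three observations.
\begin{enumerate}[label=(\roman*)]
\item Along the shear about $e$, the time average of this seminorm tends to zero \emph{uniformly} on the unit ball of $L^2$.
\item The seminorms for $a$ and $b$, taken before and after one shear about the other axis, together control the $L^2$ norm of a mean-free function.
\item The seminorms change little under a diffeomorphism that is $C^1$-close to the identity, whether or not it preserves area.
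\end{enumerate}
Thus, for each function, one seminorm is large after one shear and small after another, and the function cannot be almost invariant. The estimates hold at all frequencies at once. They differentiate only in the first of the two points, so the diagonal and the symmetry sets never appear, and the fixed points need no local analysis.

\subsection*{Organization of the paper}
Section \ref{sec:TPP} is deterministic and proves (i)--(iii). Section \ref{sec:stoch} turns them into a spectral gap that is uniform in $\kappa$. Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollary \ref{cor:scalar}. Beyond textbook analysis, the theorem relies only on the classical regularity of stochastic flows, recalled as Theorem \ref{thm:flows}. Appendix \ref{app} justifies Remark \ref{rem:main}(i) and is not used elsewhere.

\section{The two-point process}\label{sec:TPP}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of the real space $L^2(\Sph\times\Sph)$. For functions of $(x,y)$, the operators $\nabla$, $\operatorname{div}$ and $\Delta$ act \emph{in $x$ only}, and vector fields on $\Sph$ are evaluated at $x$. Set
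\[
\cH:=\Big\{F\in L^2(\Sph\times\Sph):\ \int_\Sph F(x,y)\dd x=0\ \text{ for a.e. }y\Big\}.
\]
Let $\Diff$ be the group of smooth diffeomorphisms of $\Sph$ with the $C^1$ topology. For $g\in\Diff$, define
\[
W_gF(x,y):=F(g(x),g(y)),\qquad J_g:=|\det D(g^{-1})| .
\]
Then $W_{g\circ k}=W_kW_g$ and $\|W_gF\|\le\|J_g\|_\infty\|F\|$. If $g$ preserves area, then $W_g$ is unitary. Fix $\tau:=\min\{N,1\}$. This section proves the following statement.

\begin{proposition}\label{prop:separation}
There are $m\in\N$, $c\in(0,1)$ and an open neighbourhood $\cU$ of $\id$ in $\Diff$ with the following property. For every $F\in\cH$, the finite set
\[
\cS:=\{f^e_{j\tau}:\ e\in\{a,b\},\ j=0,1,\dots,m\}
\]
contains maps $g,g'$ such that
\[
\|W_hF-W_{h'}F\|\ge c\|F\|\qquad\text{for all }h\in g\circ\cU,\ h'\in g'\circ\cU .
\]
\end{proposition}

For a unit vector $e$ and $F\in L^2(\Sph\times\Sph)$, define the seminorm
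\[
[F]_e:=\sup\big\{\langle F,R_e\cdot\nabla G\rangle:\ G\in C^\infty(\Sph\times\Sph),\ \|\nabla G\|\le1\big\}.
\]
Since $|R_e|\le1$, we have $[F]_e\le\|F\|$. Let $g_*v$ denote the push-forward of a vector field, $(g_*v)(g(x))=Dg(x)v(x)$. The chain rule gives
\[
R_e\cdot\nabla W_gG=W_g(g_*R_e\cdot\nabla G),\qquad \|\nabla W_gG\|\le\|Dg\|_\infty\|J_g\|_\infty\|\nabla G\| .
\]
Using $W_gG$ as the test function for $[W_gF]_e$ and changing variables, we obtain
\begin{equation}\label{eq:change}
\iint F\,(g_*R_e\cdot\nabla G)\,J_g(x)J_g(y)\dd x\dd y\ \le\ \|Dg\|_\infty\|J_g\|_\infty\,[W_gF]_e\,\|\nabla G\|
\end{equation}
for all $g\in\Diff$ and all smooth $G$.

\subsection{Shearing about one axis}
The first lemma rests on a version of the familiar $1/t$ mixing estimate for shear flows.

\begin{lemma}\label{lem:shear}
For every unit vector $e$, every $m\in\N$ and every $F\in L^2(\Sph\times\Sph)$,
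\[
\frac1m\sum_{j=1}^m\big[W_{f^e_{j\tau}}F\big]_e\le\delta_m\|F\|,\qquad \delta_m:=\Big(\frac{1+2\tau^{-1}(1+\log m)}{m}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $W_t=W_{f^e_t}$. Let $z=e\cdot x$, let $\theta$ be the longitude of $x$ about $e$, and put $\varrho=\sqrt{1-z^2}$. In these coordinates,
\[
\mathrm dx=\mathrm dz\dd\theta,\qquad R_e\cdot\nabla=\partial_\theta,\qquad |\nabla G|^2=(\varrho\,\partial_zG)^2+(\varrho^{-1}\partial_\theta G)^2,\qquad f^e_t(z,\theta)=(z,\theta+tz).
\]
Take smooth $G,G'$ and set $H=W_tG'$. Then $\partial_\theta H=W_t\partial_\theta G'$ and $\partial_zH=W_t\partial_zG'+t\,W_t\partial_\theta G'$. For each $y$, Stokes' theorem on $\Sph$ gives $\int(\partial_\theta G\,\partial_zH-\partial_zG\,\partial_\theta H)\dd x=0$. Hence
\[
t\,\langle\partial_\theta G,W_t\partial_\theta G'\rangle=\iint\big(\partial_zG\;W_t\partial_\theta G'-\partial_\theta G\;W_t\partial_zG'\big)\dd x\dd y .
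\]
In each product, multiply the $z$-derivative by $\varrho$ and the $\theta$-derivative by $\varrho^{-1}$. Since $f^e_t$ preserves $\varrho$, the integrand is at most $|\nabla G|\,W_t|\nabla G'|$ in absolute value. Therefore
\begin{equation}\label{eq:orth}
|\langle\partial_\theta G,W_t\partial_\theta G'\rangle|\le|t|^{-1}\|\nabla G\|\,\|\nabla G'\|,\qquad t\ne0 .
\end{equation}

Now let $G_1,\dots,G_m$ be smooth with $\|\nabla G_j\|\le1$, and put $V_j=W_{-j\tau}\partial_\theta G_j$. Then $\|V_j\|\le1$, and \eqref{eq:orth} gives $|\langle V_i,V_j\rangle|\le(\tau|i-j|)^{-1}$ for $i\ne j$. It follows that
\[
\Big\|\sum_{j=1}^mV_j\Big\|^2\le m+2\tau^{-1}m(1+\log m)=m^2\delta_m^2 .
\]
Thus $\sum_j\langle W_{j\tau}F,\partial_\theta G_j\rangle=\langle F,\sum_jV_j\rangle\le m\delta_m\|F\|$. Take the supremum over each $G_j$.
\end{proof}

\subsection{Four spanning vector fields}
The next lemma is the only place where we use that $a$ and $b$ are not parallel.

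\begin{lemma}\label{lem:span}
There is $c\in(0,1)$ such that, for all $F\in\cH$,
\[
\max\Big\{[F]_a,\ [F]_b,\ \big[W_{f^b_\tau}F\big]_a,\ \big[W_{f^a_\tau}F\big]_b\Big\}\ge4c\|F\| .
\]
\end{lemma}

\begin{proof}
We first show that the smooth divergence-free fields
\[
v_1=R_a,\qquad v_2=R_b,\qquad v_3=(f^b_\tau)_*R_a,\qquad v_4=(f^a_\tau)_*R_b
\]
span $T_x\Sph$ at every $x$. Let $O_x$ be the rotation about $b$ through the angle $\tau(b\cdot x)$. Differentiating $f^b_\tau(x)=O_xx$ gives
\[
Df^b_\tau(x)w=O_xw+\tau(b\cdot w)\,b\times f^b_\tau(x).
\]
Take $w=a\times x$ and recall that $f^b_\tau$ preserves $b\cdot x$. This shows that, at every point,
\[
v_3(x)\in(O_xa)\times x+\R\,v_2(x).
\]
The linear map $w\mapsto w\times x$ sends $\R^3$ onto $T_x\Sph$, with kernel $\R x$. If $b\cdot x\ne0$, then $0<|\tau(b\cdot x)|<\pi$, so $a,b,O_xa$ is a basis of $\R^3$ and $v_1,v_2,v_3$ span $T_x\Sph$. If $a\cdot x\ne0$, the same holds for $v_1,v_2,v_4$. If $a\cdot x=b\cdot x=0$, then $a,b,x$ is a basis of $\R^3$ and $v_1,v_2$ span.

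Consequently $A=\sum_jv_j\otimes v_j$ is invertible on every tangent plane. The smooth fields $w_j=A^{-1}v_j$ satisfy $X=\sum_j(w_j\cdot X)v_j$ for every tangent vector $X$.

By density we may assume that $F\in\cH$ is smooth. Put $X=\nabla\Delta^{-1}F$ and $G_j=w_j\cdot X$. Bochner's identity on $\Sph$ reads $\|\nabla X\|^2+\|X\|^2=\|F\|^2$, so $\|\nabla G_j\|\le C\|F\|$ with $C=C(a,b,\tau)$. Since the $v_j$ are divergence-free, $F=\operatorname{div}X=\sum_jv_j\cdot\nabla G_j$. Applying \eqref{eq:change} to the area-preserving maps $\id$, $f^b_\tau$ and $f^a_\tau$, we get
\[
\|F\|^2=\sum_{j=1}^4\langle F,v_j\cdot\nabla G_j\rangle\le C'\|F\|\Big([F]_a+[F]_b+\big[W_{f^b_\tau}F\big]_a+\big[W_{f^a_\tau}F\big]_b\Big).\qedhere
\]
\end{proof}

\subsection{Stability of the seminorms}

\begin{lemma}\label{lem:stable}
For every $\varepsilon>0$ there is an open neighbourhood $\cU$ of $\id$ in $\Diff$ such that
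\[
\big|[W_kF]_e-[F]_e\big|\le\varepsilon\|F\|\qquad\text{for all }k\in\cU,\ e\in\{a,b\},\ F\in L^2(\Sph\times\Sph).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:change} and the Cauchy--Schwarz inequality,
\[
[F]_e\le\|Dk\|_\infty\|J_k\|_\infty[W_kF]_e+\|F\|\,\sup_{x,y}\big|J_k(x)J_k(y)\,k_*R_e(x)-R_e(x)\big| .
\]
As $k\to\id$ in $C^1$, the supremum tends to $0$, while $\|Dk\|_\infty$ and $\|J_k\|_\infty$ tend to $1$. Since $[W_kF]_e\le\|W_kF\|\le\|J_k\|_\infty\|F\|$, we obtain $[F]_e\le[W_kF]_e+o(1)\|F\|$, with $o(1)$ independent of $F$. The reverse inequality follows on replacing $(F,k)$ by $(W_kF,k^{-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:separation}]
Take $c$ from Lemma \ref{lem:span}, choose $m$ with $\delta_m\le c$, and take $\cU$ from Lemma \ref{lem:stable} with $\varepsilon=c$. Let $F\in\cH$ have norm $1$. Lemma \ref{lem:span} gives $e\in\{a,b\}$ and $g\in\cS$ with $[W_gF]_e\ge4c$. For this $e$, Lemma \ref{lem:shear} gives $g'\in\cS$ with $[W_{g'}F]_e\le c$. Let $h=g\circ k$ and $h'=g'\circ k'$ with $k,k'\in\cU$. Lemma \ref{lem:stable}, applied to the unit vectors $W_gF$ and $W_{g'}F$, yields
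\[
\|W_hF-W_{h'}F\|\ge[W_kW_gF]_e-[W_{k'}W_{g'}F]_e\ge3c-2c=c.\qedhere
\]
\end{proof}

\section{The stochastic two-point process}\label{sec:stoch}

From now on $m,c,\cU,\cS$ are as in Proposition \ref{prop:separation}, $T:=2m$, and $\kappa\le\frac12$. The aim of this section is a second-moment bound that requires no regularity of the observables.

\begin{proposition}\label{prop:gap}
There are $r\in(0,1)$ and $\kappa_1\in(0,\frac12]$ such that, for all $\kappa\in[0,\kappa_1)$, all integers $n\ge0$ and all $\varphi,\psi\in L^2(\Sph)$ with $\varphi$ mean-free,
\[
\EE\Big(\int_\Sph\varphi\;(\psi\circ\phi^\kappa_{nT})\dd x\Big)^2\le r^n\|\varphi\|_{L^2}^2\|\psi\|_{L^2}^2 .
\]
\end{proposition}

\subsection{Regularity of the stochastic flow}
We use the following classical result; see \cite{Bax}, \cite{Kif} and \cite[Chapter 4]{Kun}.

\begin{theorem}\label{thm:flows}
Let $X_0,\dots,X_d$ be smooth vector fields on a closed Riemannian manifold. The equation $\mathrm d\Phi_t=X_0(\Phi_t)\dd t+\sum_iX_i(\Phi_t)\circ\mathrm dB^i_t$, $\Phi_0=\id$, has a solution flow of smooth diffeomorphisms that is almost surely continuous in $t$ for the $C^1$ topology. Moreover, $\sup_{t\le1}\big(\|D\Phi_t\|_\infty+\|D(\Phi_t^{-1})\|_\infty\big)$ has finite moments of all orders.
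\end{theorem}

To obtain uniformity in the parameters, we treat them as coordinates. For $e\in\{a,b\}$, apply Theorem \ref{thm:flows} on $\Sph\times\mathbb T^2$ to the system
\[
\mathrm dx=N\sin\alpha\;u^e(x)\dd t+\sin\beta\;\Pi_x\circ\mathrm d\bB_t,\qquad \mathrm d\alpha=\mathrm d\beta=0 .
\]
With $\alpha=\arcsin(\omega_j/N)$ and $\beta=\arcsin\sqrt{2\kappa}$, this is \eqref{eq:SDE} on one unit time interval. Composing over successive intervals gives a version of $\phi_t^\kappa$ with the following two properties.
\begin{enumerate}[label=(F\arabic*)]
\item For almost every $\bB$, the map $(\omega_1,\dots,\omega_T,\kappa)\mapsto\phi^\kappa_T\in\Diff$ is continuous.
\item Let $g_{n,t}:=\phi^\kappa_{nT+t}\circ(\phi^\kappa_{nT})^{-1}$ for $0\le t\le T$. As families indexed by $(\kappa,t)$, these are i.i.d.\ in $n\ge0$, and
\[
Z_n:=1+\sup_{\kappa\le1/2,\ t\le T}\big(\|Dg_{n,t}\|_\infty+\|D(g_{n,t}^{-1})\|_\infty\big)
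\]
has finite moments of all orders.
\end{enumerate}
Since $J_{\phi_T^0}=1$ and $J_{\phi^\kappa_T}\le Z_0^2$, dominated convergence gives
\begin{equation}\label{eq:jac}
\lim_{\kappa\to0}\EE\|J_{\phi^\kappa_T}\|_\infty^p=1\qquad\text{for every }p>0 .
\end{equation}

\subsection{The spectral gap}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Each $g\in\cS$ equals $\phi^0_T$ for some choice of $\omega_1,\dots,\omega_T\in\{0,\tau\}$. The set $g\circ\cU$ is open, so (F1) and Fatou's lemma give
\[
\liminf_{\kappa\to0}\PP(\phi^\kappa_T\in g\circ\cU)\ge\PP(\phi^0_T\in g\circ\cU)>0 .
\]
As $\cS$ is finite, there is $p_0>0$ such that $\PP(\phi^\kappa_T\in g\circ\cU)\ge p_0$ for all $g\in\cS$ and all small $\kappa\ge0$.

Let $PF:=\EE\,W_{\phi^\kappa_T}F$ be the two-point transition operator, which is bounded on $L^2(\Sph\times\Sph)$ by (F2). Let $h,h'$ be independent copies of $\phi^\kappa_T$, and let $F\in\cH$. By Proposition \ref{prop:separation}, we have $\|W_hF-W_{h'}F\|\ge c\|F\|$ with probability at least $p_0^2$. Therefore
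\[
\|PF\|^2=\EE\langle W_hF,W_{h'}F\rangle=\EE\|W_hF\|^2-\tfrac12\EE\|W_hF-W_{h'}F\|^2\le\Big(\EE\|J_h\|_\infty^2-\tfrac12c^2p_0^2\Big)\|F\|^2 .
\]
Set $r:=(1-\frac14c^2p_0^2)^{1/2}$. By \eqref{eq:jac}, there is $\kappa_1>0$ such that $\|PF\|\le r\|F\|$ for all $F\in\cH$ and all $\kappa<\kappa_1$.

Let $Q$ be the orthogonal projection onto $\cH$. Its kernel consists of the functions of $y$ alone, and $P$ maps this kernel into itself. Hence $QP=QPQ$, which gives $QP^n=(QPQ)^n$ for $n\ge1$ and $\|QP^n\|\le r^n$ for $n\ge0$. By (F2), $P^n=\EE\,W_{\phi^\kappa_{nT}}$. Since $\varphi\otimes\varphi\in\cH$, we conclude that
\[
\EE\Big(\int_\Sph\varphi\;(\psi\circ\phi^\kappa_{nT})\dd x\Big)^2=\langle\varphi\otimes\varphi,\,QP^n(\psi\otimes\psi)\rangle\le r^n\|\varphi\|_{L^2}^2\|\psi\|_{L^2}^2.\qedhere
\]
\end{proof}

\section{\texorpdfstring{Uniform-in-$\kappa$}{Uniform} exponential mixing and enhanced dissipation}\label{sec:proof}

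It remains to pass from the second moment to an almost-sure bound for all times and all observables.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Increasing $q$ and decreasing $s$ only strengthens the statement, so we may assume that $q\ge2$ and $s=2/q$. For $\sigma\ge0$, let
\[
M_\sigma(t):=\sup\Big\{\Big|\int_\Sph\varphi\;(\psi\circ\phi^\kappa_t)\dd x\Big|:\ \varphi\text{ mean-free},\ \|\varphi\|_{H^\sigma}\le1,\ \|\psi\|_{H^\sigma}\le1\Big\}.
\]
Here $\psi$ is not required to be mean-free. Using \eqref{eq:jac}, choose $\kappa_0\in(0,\kappa_1]$ such that $\EE\|J_{\phi^\kappa_T}\|_\infty^{q-1}\le r^{-1/2}$ for all $\kappa<\kappa_0$, and fix such a $\kappa$.

\smallskip\noindent\emph{Step 1: times $nT$.}
Let $(Y_j)_{j\ge0}$ be a real orthonormal basis of spherical harmonics, with $Y_0$ constant and $(1-\Delta)Y_j=\mu_jY_j$. Then
\[
K:=\sum_j\mu_j^{-2}=\sum_{\ell\ge0}\frac{2\ell+1}{(1+\ell+\ell^2)^2}<\infty .
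\]
Expand $\varphi$ and $\psi$ in this basis. The Cauchy--Schwarz inequality and Proposition \ref{prop:gap} give
\[
\EE M_2(nT)^2\le\sum_{i\ge1,\ j\ge0}\mu_i^{-2}\mu_j^{-2}\;\EE\Big(\int_\Sph Y_i\;(Y_j\circ\phi^\kappa_{nT})\dd x\Big)^2\le K^2r^n .
\]
A change of variables gives $M_0(nT)\le\prod_{j<n}\|J_{g_{j,T}}\|_\infty^{1/2}$. By independence and the choice of $\kappa_0$,
\[
\EE M_0(nT)^{2q-2}\le r^{-n/2}.
\]
Interpolation between $L^2$ and $H^2$ gives $M_s\le M_0^{1-1/q}M_2^{1/q}$. Hence
\begin{equation}\label{eq:discrete}
\EE M_s(nT)^q\le\big(\EE M_0(nT)^{2q-2}\big)^{1/2}\big(\EE M_2(nT)^2\big)^{1/2}\le Kr^{n/4}.
\end{equation}

\smallskip\noindent\emph{Step 2: all times.}
For $t\in[0,T]$, the operator $\psi\mapsto\psi\circ g_{n,t}$ has norm at most $Z_n^2$ on $L^2$ and on $H^1$, hence also on $H^s$. Since $\psi\circ\phi^\kappa_{nT+t}=(\psi\circ g_{n,t})\circ\phi^\kappa_{nT}$, we have
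\[
\sup_{t\in[0,T]}M_s(nT+t)\le Z_n^2\,M_s(nT),
\]
and the two factors on the right are independent. Define $\lambda>0$ by $\mathrm e^{q\lambda T}=r^{-1/8}$, and set
\[
D_\kappa:=\max\Big\{1,\ \sup_{t\ge0}\mathrm e^{\lambda t}M_s(t)\Big\}.
\]
This is measurable, because the suprema can be restricted to rational times and countably many smooth observables. The bound \eqref{eq:pathwise} holds by definition, and \eqref{eq:discrete} gives
\[
\EE D_\kappa^q\le1+K\,\EE Z_0^{2q}\sum_{n\ge0}r^{\frac n4-\frac{n+1}8}=:\overline C<\infty .
\]
Neither $\lambda$ nor $\overline C$ depends on $\kappa$, so (a) is proved. For (b), put $C_{\uo,\kappa}:=\EE_\bB D_\kappa$ and average \eqref{eq:pathwise} over $\bB$. Jensen's inequality gives $\EE C_{\uo,\kappa}^q\le\overline C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scalar}]
The diffusion \eqref{eq:SDE} has generator $u\cdot\nabla+\kappa\Delta$. Since $u$ is divergence-free, \eqref{eq:AD} is its forward Kolmogorov equation. Thus $\int\rho(t)\psi\dd x=\EE_\bB\int\rho_0\,(\psi\circ\phi_t^\kappa)\dd x$, and the first estimate follows from \eqref{eq:averaged} by duality.

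For the second estimate we use parabolic smoothing, as in \cite{BBPS}. Let $C$ denote constants that depend only on $N$. Solutions of \eqref{eq:AD} satisfy
\[
2\kappa\int_{t_0}^{t_0+2}\|\nabla\rho\|_{L^2}^2\dd t\le\|\rho(t_0)\|_{L^2}^2,\qquad \frac{\mathrm d}{\mathrm dt}\|\nabla\rho\|_{L^2}^2\le C\|\nabla\rho\|_{L^2}^2 .
\]
So the solution operator over any interval of length $2$ maps $L^2$ to $H^1$ with norm at most $C\kappa^{-1/2}$. By interpolation it maps $L^2$ to $H^{1/2}$ with norm at most $C\kappa^{-1/4}$. The adjoint equation has the same form, so the latter bound also holds from $H^{-1/2}$ to $L^2$. For $t\ge4$, use these two bounds on $[0,2]$ and $[t-2,t]$, and the first estimate with $s=\frac12$ on $[2,t-2]$. This gives the claim with $C'_{\uo,\kappa}=C\mathrm e^{4\lambda}C_{\uo',\kappa}$, where $\uo'=(\omega_{j+2})_{j\ge1}$ and $C\ge1$. For $t\le4$ the claim follows from $\|\rho(t)\|_{L^2}\le\|\rho_0\|_{L^2}$.
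\end{proof}

\appendix

\section{Dependence of the prefactor on the Brownian motion}\label{app}

With positive probability, the noise in \eqref{eq:SDE} cancels the stirring up to any prescribed time. This forces the distinction between parts (a) and (b) of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:noB}
Let $\kappa,\lambda,s>0$. No almost surely finite random variable $D_\kappa$ independent of $\bB$ satisfies \eqref{eq:pathwise} almost surely for all $t$, even for the single pair $\varphi(x)=\psi(x)=x_3$.
\end{proposition}

\begin{proof}
Fix $n\in\N$, and let $\gamma_t$ be the flow of \eqref{eq:SDE} with $u=0$. The three columns of $\Pi_x$ are conformal vector fields. Together with their brackets, which are the rotation fields, they span the Lie algebra of the M\"obius group of $\Sph$. Thus $\gamma_t$ is a driftless diffusion on that group with bracket-generating noise. By the Stroock--Varadhan theorem \cite{SV}, the support of its law on $[0,n]$ is the uniform closure of the paths obtained by replacing $\bB$ with a piecewise smooth control. By Chow's theorem, this closure contains every continuous path in the group that starts at $\id$.

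The Stratonovich chain rule gives $\phi^\kappa_t=\gamma_t\circ\chi_t$, where $\chi_t$ is the flow of the ordinary differential equation with velocity $(\gamma_t^{-1})_*u(t,\cdot)$. This formula makes sense for every continuous path $\gamma$. It expresses $\phi^\kappa_n\in C^0(\Sph,\Sph)$ as a continuous function of $\gamma$ and $\omega_1,\dots,\omega_n$.

Consider the following path $\gamma$. On a unit time interval on which the axis $e\in\{a,b\}$ is active, it makes $k$ full turns at constant speed about a unit vector $\nu$ with $(\nu\cdot e)^2=\frac13$. Then $\gamma_n=\id$. With $e(t)=\gamma_t^{-1}e$, we have
\[
(\gamma_t^{-1})_*u^e(x)=u^{e(t)}(x)=\big((e(t)\otimes e(t))\,x\big)\times x .
\]
The average of $e(t)\otimes e(t)$ over one turn is $\frac13I$, so this velocity has average zero. Each turn therefore displaces points by $O(k^{-2})$. Hence $\chi_n\to\id$ as $k\to\infty$, uniformly in $x$ and in the amplitudes.

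It follows that there is an event $A_n$ of positive probability, depending only on $\bB$, on which
\[
\int_\Sph\varphi\;(\varphi\circ\phi_n^\kappa)\dd x\ge\tfrac12\|\varphi\|_{L^2}^2
\]
for all values of the amplitudes. If \eqref{eq:pathwise} holds, then $D_\kappa\ge\frac12\mathrm e^{\lambda n}\|\varphi\|_{L^2}^2\|\varphi\|_{H^s}^{-2}$ almost surely on $A_n$. If $D_\kappa$ is independent of $\bB$, this lower bound holds with probability one. Since $n$ is arbitrary, $D_\kappa=\infty$ almost surely.
\end{proof}

\end{document}
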